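\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Insoluble Orderable Groups \\ in Proper Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\begin{abstract}
\noindent We construct a two-generator bi-orderable group which satisfies a
non-trivial law and has no soluble subgroup of finite index. We also determine
which products of the variety of abelian groups and varieties of finite exponent
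have orderable free groups.
\end{abstract}

\section{Introduction}

A group is \emph{left-orderable} if it carries a linear order invariant under
left multiplication, and \emph{orderable} (or bi-orderable) if it carries one
invariant under multiplication on both sides. It is \emph{locally indicable} if
each of its non-trivial finitely generated subgroups maps onto $\Z$. Orderable
groups are locally indicable, and locally indicable groups are left-orderable
(see \cite{MR}). Free groups, free soluble groups and torsion-free nilpotent
groups are all orderable.

A \emph{law} of a group is a non-trivial word all of whose values in the group
are $1$. A variety of groups is \emph{proper} if its members have a common law.
We write $\A$ for the variety of abelian groups, $\B_n$ for the variety defined by
$x^n$, and $\U\V$ for the variety of groups having a normal subgroup in $\U$ with
quotient in $\V$.

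Orderability excludes the usual insoluble groups with a law. An orderable group
has no torsion, and if it satisfies $[x^n,y^n]=1$ then it is abelian. Kim and
Rhemtulla \cite{KR} proved that an orderable group with an Engel law is nilpotent.
By a theorem of Bleak \cite{Bleak}, an insoluble group of increasing piecewise
linear homeomorphisms of a compact interval contains arbitrarily long iterated
wreath products of copies of $\Z$, and so has no law. This leads to the following
question: \emph{is every orderable group which satisfies a law soluble?} We know
of no earlier answer, even with left-orderable groups in place of orderable ones.

We will show that the answer is negative, even for groups with two generators. In
Counterexample \ref{main} we give such a group which is orderable, satisfies
\begin{equation}\label{law}
\Bigl[\bigl[[x_1,y_1]^4,[x_2,y_2]^4\bigr],\bigl[[x_3,y_3]^4,[x_4,y_4]^4\bigr]\Bigr]=1,
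\end{equation}
and is not virtually soluble. More generally, \emph{every} countable locally
soluble group with a law is an image of the derived subgroup of a two-generator
orderable group with a law (Proposition \ref{universal}).

We will then determine how far this phenomenon extends in products of varieties.
The orderable groups of $\A^2\B_n$ are all soluble precisely when $n$ divides $6$
(Proposition \ref{burnside}), and $\A^2\B_5$ contains a non-trivial perfect
orderable group. Proposition \ref{products} lists the products of copies of $\A$
and varieties of finite exponent whose free groups are orderable. We do \emph{not}
decide whether an orderable group with a law must be amenable. Proposition
\ref{amenable} shows that it must be if it lies in one of these products.

The tools are classical. Let $R$ be a normal subgroup of a free group $F$. The
idea of ordering $F/R'$ by means of a series of $F/R$ with torsion-free abelian
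factors is due to Smirnov \cite{Smirnov1,Smirnov2}. That every finite soluble
group is the point group of a left-orderable Bieberbach group goes back to Farkas
\cite{Farkas}. Proposition \ref{twice} combines these two ideas: a first passage
to the derived subgroup removes the torsion from the series, and a second one
produces the order. What we exploit is that these \emph{two} steps suffice however
long the series is. They can therefore be applied to the insoluble locally finite
groups of prime power exponent found by Bachmuth, Mochizuki and Walkup \cite{BMW}
and by Razmyslov \cite{Raz1,Raz2}, and the resulting groups still have a law.
Finitely generated residually finite groups which have a law and are not virtually
soluble were given by de Cornulier and Mann \cite{CM}. For other questions on laws
in left-orderable groups see Navas \cite{Navas}, and for varieties in general see
\cite{Neumann}.

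\section{Abelian Chains and Their Basic Properties}

We write $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. The terms of the derived
series of $G$ are denoted by $G=G^{(0)}$, $G'$, $G''$, $G^{(3)}$, and so on.
Throughout, $F$ is a non-trivial free group with basis $X$.

\begin{definition}\label{chain}
Let $R$ be a normal subgroup of a group $G$. A \emph{chain from $R$ to $G$} is a
set $\Nc$ of normal subgroups of $G$ which is linearly ordered by inclusion, has
least member $R$ and greatest member $G$, and contains the union and the
intersection of each of its non-empty subsets. A \emph{jump} is a pair $L<U$ of
members with no member strictly in between, and $U/L$ is its \emph{factor}. The
chain is \emph{abelian} if all its factors are abelian. An \emph{abelian chain of
$G$} is an abelian chain from $\{1\}$ to $G$.
\end{definition}

The groups with an abelian chain are the $SI$-groups of Kurosh and Chernikov. A
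residually soluble group has an abelian chain, consisting of its derived series
together with $\{1\}$. So does a locally soluble group: its chief factors are
abelian by a theorem of Mal'cev \cite[12.5.1]{Robinson}, so any maximal linearly
ordered set of normal subgroups will do.

Given a chain from $\{1\}$ to $G$, each $g\neq 1$ lies in $U\setminus L$ for
exactly one jump $L<U$. Here $L$ is the union of the members which omit $g$, and
$U$ is the intersection of the others. We call this the jump of $g$. The following
two lemmas are standard.

\begin{lemma}\label{orders}
Let $\Nc$ be an abelian chain of $G$.
\begin{enumerate}
\item If all factors of $\Nc$ are torsion-free, then $G$ is left-orderable and
locally indicable.
\item If every factor of $\Nc$ has a group order invariant under conjugation by
$G$, then $G$ is orderable.
\end{enumerate}
\end{lemma}
\begin{proof}
Order each factor, invariantly in case 2. Let $P$ be the set of all $g\neq 1$
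whose image in the factor of the jump of $g$ is positive. Then $G\setminus\{1\}$
is the disjoint union of $P$ and $P^{-1}$. Let $g,h\in P$. In the factor of the
higher of their jumps, both have a non-negative image and at least one has a
positive image. Hence $gh\in P$. Thus $P$ is the positive cone of a left-invariant
order. In case 2 it is closed under conjugation, so the order is also
right-invariant.

Let $H$ be generated by a finite non-empty set of non-trivial elements, and let
$L<U$ be the highest of their jumps. Then $H\leq U$. The image of $H$ in $U/L$ is
a non-trivial finitely generated torsion-free abelian group, so it maps onto $\Z$.
\end{proof}

For a normal subgroup $N$ of $F$, let $M_N$ be the free left $\Z[F/N]$-module with
basis $\{e_x \ | \ x\in X\}$. Let $d_N:F\to M_N$ be the map determined by
\[
d_N(x)=e_x, \qquad d_N(uv)=d_N(u)+\bar u\, d_N(v),
\]
where $\bar u$ is the image of $u$ in $F/N$. Magnus's theorem \cite{Magnus,Fox}
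states that $d_N(u)=0$ if and only if $u\in N'$. Thus $d_N$ embeds $N/N'$ in
$M_N$. Moreover, $d_N(unu^{-1})=\bar u\,d_N(n)$ for $u\in F$ and $n\in N$. Part 1
of the next lemma is a case of a theorem of Dunwoody \cite{Dunwoody}.

\begin{lemma}\label{magnus}
\begin{enumerate}
\item If $(N_i)$ is a non-empty family of normal subgroups of $F$, linearly
ordered by inclusion, then $(\bigcup N_i)'=\bigcup N_i'$ and
$(\bigcap N_i)'=\bigcap N_i'$.
\item If $N$ is normal in $F$ and $F/N$ is left-orderable, then $N/N'$ has a group
order invariant under conjugation by $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertion on unions is clear. Put $D=\bigcap N_i$, so that
$D'\leq\bigcap N_i'$, and let $u\notin D'$. Then $d_D(u)\neq 0$. Only finitely
many elements of $F/D$ occur in $d_D(u)$, and for some $i$ they have distinct
images in $F/N_i$. For this $i$ we have $d_{N_i}(u)\neq 0$, so $u\notin N_i'$.
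This proves 1.

For 2, choose a linear order on $X$ and a left-invariant order on $F/N$. The
elements $ke_x$, with $k\in F/N$ and $x\in X$, form a $\Z$-basis of $M_N$. Order
them first by $x$ and then by $k$. The action of $F/N$ preserves this order. Call
a non-zero element of $M_N$ positive if the greatest basis element occurring in it
has a positive coefficient. This defines an invariant group order on $M_N$, which
we restrict to $N/N'$.
\end{proof}

\begin{proposition}\label{twice}
Let $R$ be a normal subgroup of $F$ such that $F/R$ has an abelian chain. Then
$F/R'$ is locally indicable and $F/R''$ is orderable.
\end{proposition}
\begin{proof}
Let $\Nc$ be an abelian chain from $R$ to $F$, and put
\[
\Nc'=\{N' \ | \ N\in\Nc\}\cup\{F\}.
\]
By Lemma \ref{magnus}(1), this is a chain from $R'$ to $F$. We claim:
\begin{equation}\label{claim}
\textrm{each factor of $\Nc'$ is a subgroup of $A/A'$ for some $A\in\Nc$.}
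\end{equation}
Let $L<U$ be a jump of $\Nc'$. If $U=F$, then $L=F'$ and we take $A=F$. Otherwise
both $L$ and $U$ are derived subgroups of members of $\Nc$, and we put
\[
A=\bigcup\{N\in\Nc \ | \ N'\leq L\}, \qquad
B=\bigcap\{N\in\Nc \ | \ N'\geq U\}.
\]
These belong to $\Nc$, and Lemma \ref{magnus}(1) gives $A'=L$ and $B'=U$. In
particular $A<B$. Every $N\in\Nc$ satisfies $N'\leq L$ or $N'\geq U$, and hence
$N\leq A$ or $N\geq B$. So $A<B$ is a jump of $\Nc$. Its factor is abelian, which
means that $B'\leq A$. Therefore $U/L=B'/A'\leq A/A'$, proving (\ref{claim}).

Each $A/A'$ is free abelian, so $\Nc'$ is an abelian chain with torsion-free
factors. Let $S\in\Nc'$ and apply Lemma \ref{orders}(1) to the part of $\Nc'$
above $S$. We find that $F/S$ is left-orderable and locally indicable. Taking
$S=R'$ gives the first assertion.

Now repeat the construction with $\Nc'$ in place of $\Nc$. This gives an abelian
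chain $\Nc''$ from $R''$ to $F$. By (\ref{claim}), each of its factors is a
subgroup of $S/S'$ for some $S\in\Nc'$, and this subgroup is $F$-invariant because
the members of $\Nc''$ are normal. Since $F/S$ is left-orderable, Lemma
\ref{magnus}(2) provides an $F$-invariant order on the factor. By Lemma
\ref{orders}(2), $F/R''$ is orderable.
\end{proof}

Thus every group with an abelian chain is the quotient of an orderable group by a
metabelian normal subgroup. An abelian kernel would not suffice in general, as the
following familiar fact shows.

\begin{lemma}\label{roots}
An orderable group which has an abelian normal subgroup with periodic quotient is
abelian.
\end{lemma}
\begin{proof}
In an ordered group $a<b$ implies $a^n<b^n$ for $n\geq 1$, so roots are unique.
Given $x$ and $y$, choose $n\geq 1$ such that $x^n$ and $y^n$ commute. Then
$(x^{y^n})^n=x^n$, so $x$ commutes with $y^n$. Hence $(y^x)^n=y^n$, and so
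$y^x=y$.
\end{proof}

Some hypothesis on $F/R$ is needed as well. Call a group \emph{locally imperfect}
if it has no non-trivial finitely generated perfect subgroup. Locally indicable
groups clearly have this property. We will use the restricted Burnside theorem for
soluble groups \cite{HH,Zelmanov1,Zelmanov2}: a soluble group with $d$ generators
and exponent dividing $e$ is finite, and its order is bounded in terms of $d$ and
$e$ alone.

\begin{lemma}\label{perfect}
Let $N$ be a normal subgroup of a locally imperfect group $G$.
\begin{enumerate}
\item If $N$ is abelian or has finite exponent, then $G/N$ is locally imperfect.
\item If $N$ has finite exponent, then its finitely generated subgroups are finite
and soluble.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $P/N$ is a non-trivial finitely generated perfect subgroup of $G/N$.
Choose $H=\langle h_1,\dots,h_d\rangle$ with $HN=P$, and put $A=H\cap N$. For
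every $k$ the group $H^{(k)}$ maps onto $P/N$. It is therefore non-trivial, and
$H=H^{(k)}A$, so that $H/H^{(k)}$ is an image of $A$. To prove 1 it is enough to
find a $k$ for which $H^{(k)}$ is perfect and finitely generated.

Assume first that $N$ has finite exponent. Then the orders of the groups
$H/H^{(k)}$ are bounded independently of $k$. Hence some $H^{(k)}$ is perfect. It
has finite index in $H$, so it is finitely generated.

Assume next that $N$ is abelian. Then $H/H''$ is abelian, so $H'$ is perfect.
Write $h_i=c_ia_i$ with $c_i\in H'$ and $a_i\in A$, and let
\[
C=\langle\, c_i,\ [c_i,a_j] \ | \ 1\leq i,j\leq d \,\rangle\leq H'.
\]
Each $a_l$ commutes with the elements $[c_i,a_j]$ of $A$, and
$c_i^{\,a_l^{\pm1}}=c_i[c_i,a_l]^{\pm1}$. So $a_l$ normalizes $C$. As $H$ is
generated by $C$ and the commuting elements $a_l$, the subgroup $C$ is normal in
$H$ and $H/C$ is abelian. Hence $H'=C$ is finitely generated.

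For 2, let $H\leq N$ be finitely generated. The orders of the groups $H/H^{(k)}$
are again bounded, so some $H^{(k)}$ is perfect and of finite index. It is
finitely generated, and hence trivial.
\end{proof}

\section{Particular Varieties}

\subsection{Groups with two generators}

Proposition \ref{twice} places no restriction on the rank of $F$. Since the
derived subgroup of a free group of rank two has infinite rank, two generators are
enough to reach all countable locally soluble groups.

\begin{proposition}\label{universal}
Let $w(z_1,\dots,z_r)$ be a non-trivial word, and put
\[
u_i=w([x_{i1},y_{i1}],\dots,[x_{ir},y_{ir}]) \qquad (1\leq i\leq 4),
\]
where all the variables are distinct. There is a two-generator orderable group $G$
which satisfies the law $[[u_1,u_2],[u_3,u_4]]$ and whose derived subgroup maps
onto every countable locally soluble group satisfying $w$.
\end{proposition}
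\begin{proof}
The words $u_i$ are non-trivial and involve disjoint sets of variables. They
therefore generate a free group freely, and the word $[[u_1,u_2],[u_3,u_4]]$ is
non-trivial.

Let $F$ have rank two and put $E=F'$, a free group of countably infinite rank. Let
$R$ be the intersection of the kernels of all homomorphisms from $E$ to soluble
groups satisfying $w$. Then $R$ is characteristic in $E$, and hence normal in $F$.
Each of these kernels contains $E^{(k)}R$ for some $k$, so $\bigcap_kE^{(k)}R=R$.
Thus $F/R$ is residually soluble. By Proposition \ref{twice}, the group $G=F/R''$
is orderable. All values of the $u_i$ in $F$ lie in $R$, so $G$ satisfies the
stated law.

Let $K$ be a countable locally soluble group satisfying $w$, and choose an
epimorphism $\varphi:E\to K$. Any $v\in R$ lies in a finitely generated free
factor of $E$. Let $\rho$ be a retraction of $E$ onto this factor. The image of
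$\varphi\rho$ is finitely generated, hence soluble, and so
$\varphi(v)=\varphi\rho(v)=1$. Therefore $\varphi$ factors through $E/R$, and in
particular through $G'=E/R''$.
\end{proof}

We can now answer the question of the introduction.

\begin{counterexample}\label{main}
Take $w=z^4$. The group $G$ of Proposition \ref{universal} has two generators, is
orderable and satisfies (\ref{law}). We show that it has no soluble subgroup of
finite index.

Let $K$ be the free group of $\B_4$ of countably infinite rank. By Sanov's theorem
\cite{Sanov}, finitely generated groups in $\B_4$ are finite $2$-groups. Hence $K$
is locally soluble, and so it is an image of $G'$. By Razmyslov's theorem
\cite{Raz2}, the variety $\B_4$ is not soluble, and so neither is $K$. If $G$ were
virtually soluble, then $K$ would have a soluble normal subgroup of finite index.
The quotient would be a finite $2$-group, and $K$ would be soluble, a
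contradiction.
\end{counterexample}

A countable left-orderable group acts faithfully on the real line by increasing
homeomorphisms. So there is also a two-generator group of homeomorphisms of the
line which satisfies a law and is not virtually soluble.

\subsection{Burnside varieties}

If we do not insist on finite generation, the commutators $[x_i,y_i]$ in
(\ref{law}) can be replaced by variables. We now determine the exponents that can
take the place of $4$.

\begin{proposition}\label{burnside}
For a positive integer $n$, the following are equivalent:
\begin{enumerate}
\item every orderable group in $\A^2\B_n$ is soluble;
\item every locally indicable group in $\A\B_n$ is soluble;
\item $n$ divides $6$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every group in $\B_6$ is soluble \cite{MHall,HH}, so 3 implies 1 and 2.

If $n$ does not divide $6$, then it is divisible by $4$, by $9$ or by a prime
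$p\geq 5$. For each of these prime powers, Razmyslov \cite{Raz1,Raz2} proved that
there is an insoluble locally finite group of that exponent. Write such a group as
$F/R$. It is locally nilpotent, so it has an abelian chain. By Proposition
\ref{twice}, the group $F/R''\in\A^2\B_n$ is orderable and the group
$F/R'\in\A\B_n$ is locally indicable. Both map onto $F/R$, so neither is soluble.
\end{proof}

An orderable group with a law need not even have a non-trivial soluble quotient.

\begin{counterexample}
Let $p\geq 5$ be prime. Vaughan-Lee and Wiegold \cite{VW} constructed a
non-trivial perfect locally finite group $F/R$ of exponent $p$. The group
$G=F/R''$ is orderable by Proposition \ref{twice}. Since $G^{(3)}$ maps onto
$F/R$, the quotient $G/G^{(3)}$ is an image of the metabelian group $R/R''$. Hence
$G''=G^{(3)}$, and this is a non-trivial perfect orderable group in $\A^2\B_p$.
\end{counterexample}

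\subsection{Products of varieties}

In this subsection $\V=\V_1\V_2\cdots\V_k$, where $k\geq 1$ and each $\V_i$ is
either $\A$ or a non-trivial variety of finite exponent. A variety is called
\emph{locally soluble} if all its finitely generated groups are soluble.

\begin{proposition}\label{products}
\begin{enumerate}
\item All free groups of $\V$ are locally indicable if and only if every $\V_i$ is
locally soluble and $\V_1=\A$.
\item All free groups of $\V$ are orderable if and only if every $\V_i$ is locally
soluble, $\V_1=\A$ and, in case $k\geq 2$, also $\V_2=\A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $R_{k+1}=F$, and let $R_i$ be the verbal subgroup of $R_{i+1}$ determined by
$\V_i$. Then $F/R_1$ is the free group of $\V$ on $X$. Each $R_{i+1}$ is a free
group, so $R_{i+1}/R_i$ is a free group of $\V_i$.

Suppose that every $\V_i$ is locally soluble. The retractions of $R_{i+1}/R_i$
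onto the subgroups generated by finite subsets of a basis show that this group is
residually soluble. Hence, for $1\leq m\leq k+1$, the subgroups
\[
R_{i+1}^{(j)}R_i \qquad (m\leq i\leq k,\ j\geq 0),
\]
together with $R_m$, form an abelian chain from $R_m$ to $F$. If $\V_1=\A$, then
$R_1=R_2'$, and $F/R_1$ is locally indicable by Proposition \ref{twice}. If also
$k\geq 2$ and $\V_2=\A$, then $R_1=R_3''$, and $F/R_1$ is orderable by the same
proposition. If $k=1$ and $\V_1=\A$, then $F/R_1$ is free abelian. So the
conditions are sufficient.

For the converse, let $F$ have countably infinite rank. Each $R_{i+1}$ is a
non-trivial normal subgroup of $F$, and so has infinite rank. Suppose that $F/R_1$
is locally indicable. It is then torsion-free, which forces $\V_1=\A$. By Lemma
\ref{perfect}(1) and induction on $i$, each $F/R_i$ is locally imperfect. By Lemma
\ref{perfect}(2), each $R_{i+1}/R_i$ of finite exponent is locally soluble. As
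this is a free group of $\V_i$ of infinite rank, $\V_i$ is locally soluble.

Finally, suppose that $F/R_1$ is orderable, that $k\geq 2$ and that $\V_2$ has
finite exponent. Then $R_3/R_1$ is abelian by Lemma \ref{roots}. But it is a free
group of infinite rank of the variety $\A\V_2$, which contains the non-abelian
group $\Z\wr(\Z/p\Z)$ for some prime $p$. This is a contradiction, so $\V_2=\A$.
\end{proof}

For example, all free groups of $\A^2\B_4\A$ are orderable. The last proposition
shows that four is the least number of factors for which $\V$ can contain a
finitely generated insoluble orderable group. It also shows that infinite Burnside
groups cannot be used in the same way to produce a non-amenable example.

\begin{proposition}\label{amenable}
Let $G\in\V$.
\begin{enumerate}
\item If $G$ is locally indicable, then it has a finite normal series each of
whose factors is abelian or locally a finite soluble group. In particular, $G$ is
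amenable.
\item If $G$ is finitely generated and orderable and $k\leq 3$, then $G$ is
soluble.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a normal series $\{1\}=G_0\leq G_1\leq\dots\leq G_k=G$ with
$G_i/G_{i-1}\in\V_i$. By Lemma \ref{perfect}(1) and induction, every $G/G_{i-1}$
is locally imperfect. Lemma \ref{perfect}(2) then applies to the factors of finite
exponent. This proves 1.

For 2 we may take $k=3$, after repeating terms of the series if necessary. Since
$G$ is torsion-free, $G_1$ is abelian. If $G_2/G_1$ is abelian, then $G_2$ is
metabelian. If it has finite exponent, then $G_2$ is abelian by Lemma \ref{roots}.
The finitely generated factor $G/G_2$ is soluble by the proof of 1. Hence $G$ is
soluble.
\end{proof}

\end{document}
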